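\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pa}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fh}{\mathfrak h}
\newcommand{\kk}{\mathbf k}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bO}{\bar\Omega}
\newcommand{\head}[1]{\bigskip\noindent{\em #1}}

\title{\bf B\"acklund transformations and Darboux matrices for Drinfeld--Sokolov and matrix soliton equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Darboux matrix of a zero curvature equation yields a B\"acklund transformation. Dimakis and M\"uller-Hoissen left open whether all B\"acklund transformations arise in this way. We prove that they do, at fixed independent variables, for the flows of order at least two attached to any periodically graded simple Lie algebra and any semisimple element of degree one, regular or not. One has to admit outer automorphisms and an affine change of the spectral parameter. As a consequence, Drinfeld--Sokolov equations of different affine types are never B\"acklund related. For the matrix nonlinear Schr\"odinger, matrix KdV and matrix Gelfand--Dickey equations, every auto-B\"acklund transformation is a composition of elementary Darboux transformations and point symmetries.
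\end{abstract}

\section{Introduction}

Since their appearance in classical surface theory, B\"acklund transformations (BTs) have mostly been found by making an ansatz. The most successful ansatz starts from a zero curvature equation
\begin{equation}\label{zc}
 U_t-V_x+[U,V]=0 ,
\end{equation}
where $U$ and $V$ depend on the fields and on a spectral parameter. One looks for a {\em Darboux matrix}, a gauge transformation which is rational in the parameter and takes the pair $U,V$ of one solution to that of another. Dimakis and M\"uller-Hoissen \cite{DMH} extended this idea to bicomplexes and derived from it the BTs of many models, among them the nonlinear Schr\"odinger (NLS) and the noncommutative KdV equation. They left two questions open. Does the method produce {\em all} BTs? And to what extent are its higher transformations compositions of first order ones?

There is a large literature on the construction and factorization of Darboux matrices (see \cite{Cie,TU,MS}, for example), but it assumes that the transformation acts on the linear system. Classifications which avoid this assumption restrict the form of the BT, as in the work of Clelland and Ivey on transformations of sine-Gordon type \cite{CI}. For BTs of unrestricted order, the closest results known to us are those of Igonin \cite{Igo} and of Igonin and Manno \cite{IM}. They attach Lie algebras to an evolution equation and obtain necessary conditions for the existence of a BT. This does not determine the BTs themselves, and the algebras have been computed only for particular equations. Here we answer the first question for a class of multicomponent systems which involves all simple Lie algebras, and the second for its main matrix examples.

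We use the notion of a BT due to Krasil'shchik and Vinogradov \cite{KV}, keeping the independent variables fixed as in \cite{DMH}. Everything is complex analytic and local.

\medskip\noindent
{\em Definition.} A {\em covering} of an evolution equation for $q(x,t)$ is obtained by adjoining finitely many pseudopotentials. Their $x$- and $t$-derivatives are prescribed, in a compatible way, as functions of $x$, $t$, the pseudopotentials and finitely many derivatives of $q$. A {\em BT} between two equations is a system which is a covering of both. \hfill$\diamondsuit$

\medskip
No spectral parameter or linear system enters this definition, and there is no bound on the order or on the number of pseudopotentials.

The equations to be studied are the following \cite{DS,Mik,GHM}. Let $\g$ be a complex simple Lie algebra and $\sigma$ an automorphism of order $h\ge1$. Let $\g_j$ be its eigenspace for $\omega^j$, where $\omega=e^{2\pi i/h}$. Choose a semisimple $a\in\g_1$, $a\neq0$, and set
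\begin{equation}
 \fl=\ker\ad a,\qquad \fp=[a,\g],\qquad \fq=\fp\cap\g_0,\qquad U=\zeta a+q ,
\end{equation}
where the field $q$ has values in $\fq$. By the Drinfeld--Sokolov recursion, there are unique series $\varphi=\sum_{j\ge1}\varphi_j\zeta^{-j}$ and $H=\sum_{j\ge1}H_j\zeta^{-j}$, with $\varphi_j\in\fp\cap\g_{-j}$ and $H_j\in\fl\cap\g_{-j}$, such that $\Phi=\exp\ad\varphi$ satisfies
\begin{equation}\label{frame}
 \Phi^{-1}(\pa_x-\ad U)\,\Phi=\pa_x-\ad(\zeta a+H).
\end{equation}
Here $\varphi_j$ and $H_j$ are differential polynomials of weight $j$, if $\pa_x^nq$ has weight $n+1$. Let $m\ge2$ and let $b\in\g_m$ be a nonzero element of the centre of $\fl$. With
\begin{equation}
 V=(\zeta^m\,\Phi b)_{\ge0},
\end{equation}
(\ref{zc}) is an evolution equation of order $m$ for $q$. We denote it by $\mathcal E(\g,\sigma,a,b,m)$. The data of a second such equation will carry a prime.

\begin{theorem}\label{main}
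Consider any BT between $\mathcal E(\g,\sigma,a,b,m)$ and $\mathcal E(\g',\sigma',a',b',m')$. Then $h=h'$ and $m=m'$, and there are constants $\gamma\ne0$ and $\nu$, with $\nu=0$ if $m>h$, such that the following holds.

{\rm(i)} There is a Lie algebra isomorphism $Q:\g\to\g'$, depending on the variables of the covering and rationally on a point of the curve
\begin{equation}\label{curve}
 \kappa^h=\gamma^h\zeta^h+\nu\qquad(\text{the line $\kappa=\gamma\zeta$ if $\nu=0$}),
\end{equation}
which satisfies
\begin{equation}\label{darboux}
 Q_x=\ad U'(\kappa)\,Q-Q\,\ad U(\zeta),\qquad Q_t=\ad V'(\kappa)\,Q-Q\,\ad V(\zeta).
\end{equation}

{\rm(ii)} For this curve $Q$ is unique, and its poles have constant positions. For each symmetry $(\zeta,\kappa)\mapsto(\omega^i\zeta,\omega^j\kappa)$ of the curve, $Q(\omega^i\zeta,\omega^j\kappa)=\sigma'^{\,j}Q(\zeta,\kappa)\,\sigma^{-i}$.

{\rm(iii)} There is a constant isomorphism $\theta:\g\to\g'$ with $\theta a=\gamma a'$ and $\theta b=\gamma^mb'$, such that $\theta^{-1}Q$ and $\theta^{-1}\sigma'\theta\,\sigma^{-1}$ are inner.
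\end{theorem}

\begin{theorem}\label{fact}
Consider either

{\rm(A)} an equation $\mathcal E(\mathfrak{sl}_N,{\rm id},a,b,m)$, for instance a vector or matrix NLS system, or

{\rm(B)} a Gelfand--Dickey equation $L_t=[(L^{m/n})_+,L]$, where $m,n\ge2$, $n\nmid m$, and $L=\pa_x^n+u_{n-2}\pa_x^{n-2}+\dots+u_0$ has $N\times N$ matrix coefficients.

\noindent
After adjoining finitely many pseudopotentials, every auto-BT is a composition of point symmetries and elementary Darboux transformations. The latter act on the wave function by $\Pi\zeta+R$ in case {\rm(A)} and by $\Pi\pa_x+R$ in case {\rm(B)}, where $\Pi$ is a constant projector of rank one and $R$ is given by {\rm(\ref{elem})}.
\end{theorem}

The proof starts from an observation familiar from the symmetry approach \cite{MSS}: a transformation between two equations relates their linearizations by a pseudo-differential operator. The difficulty is to show that this operator respects the spectral parameter. For nonregular $a$, as in the matrix models, the linearization does not split into scalar modes, and the densities $H_j$ take values in a nonabelian algebra. We show that a formal endomorphism of the linearization commutes with the variational derivatives of these densities, and that finitely many pseudopotentials leave enough of them to recover the spectral parameter.

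Section 2 introduces the algebraic tools. Section 3 treats the linear system for a generic spectral parameter, and section 4 proves Theorem \ref{main}. Section 5 applies it to various models and proves Theorem \ref{fact}. Section 6 contains concluding remarks.

\section{Coverings and characteristic elements}

\noindent{\em 1. The algebraic setting.}
Let $K$ be the algebraic closure of the field of meromorphic functions on a covering, each depending on finitely many coordinates. Taking the closure amounts to working near a generic point. The total derivatives $\pa=\pa_x$ and $\pa_t$ act on $K$. Their common kernel $C$ is the algebraically closed field of {\em constants}, which may contain parameters of the BT.

Let $\Omega$ be the $K$-space of 1-forms modulo $dx,dt$. The total derivatives act on $\Omega$ and commute with $d:K\to\Omega$. Write $q=\sum_{k=1}^rq^ke_k$ with a basis $e_k$ of $\fq$. The forms $\pa^ndq^k$ are linearly independent and span a subspace of finite codimension. This is the only property of a covering that we use. Any solution with values in $K$ which has this property is called {\em generic}. Generic solutions remain generic if further pseudopotentials are adjoined.

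Thus $\Omega$ is a finitely generated module of rank $r$ over the principal ideal domain $K[\pa]$. Its torsion submodule is the largest finite-dimensional $\pa$-stable subspace, and is therefore $\pa_t$-stable. The quotient $\bO$ is free \cite{Jac}. From now on $d$ takes values in $\bO$, so that $dC=0$. With a basis $\varepsilon_1,\dots,\varepsilon_r$ of $\bO$ we write
\begin{equation}
 dq^k=\sum_iJ_{ki}\,\varepsilon_i,\qquad \pa_t\varepsilon_i=\sum_j\Gamma_{ij}\,\varepsilon_j,\qquad J_{ki},\Gamma_{ij}\in K[\pa].
\end{equation}
A solution with $r$ components is generic if and only if $J$ is invertible over the skew field $K((\pa^{-1}))$ of pseudo-differential operators. A BT supplies two generic solutions $q,q'$ with the same $K$ and $\bO$. In particular $r=r'$.

For a $K[\pa]$-module $\cN$, define Euler operators $\delta_i:\cN\otimes_K\bO\to\cN$ by
\begin{equation}
 \delta_i(y\otimes P\varepsilon_i)=P^\dagger y,\qquad \delta_i(y\otimes P\varepsilon_j)=0\quad(j\ne i),
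\end{equation}
where $\dagger$ is the formal adjoint. They annihilate total $x$-derivatives and commute with module homomorphisms. Every $\alpha\in\cN\otimes\bO$ differs from $\sum\delta_i\alpha\otimes\varepsilon_i$ by a total $x$-derivative.

\head{2. The formal gauge.}
Since $\ad a$ is bijective on $\fp$ and has degree one,
\begin{equation}\label{pq}
 \fp=\bigoplus_{j=0}^{h-1}(\ad a)^j\fq,\qquad(\ad a)^h\fq=\fq .
\end{equation}
The subalgebra generated by $\fp$ is an ideal, so $\fp$ generates $\g$. The sum $\g=\fl\oplus\fp$ is orthogonal for the Killing form $\langle\ ,\ \rangle$.

Let $\cL=\cL_\fl\oplus\cL_\fp$ be the space of series $\sum_{j\le j_0}\zeta^jY_j$ with $Y_j\in\g_j\otimes K$. It is finite-dimensional over $K((\lambda^{-1}))$, where $\lambda=\zeta^h$. The {\em degree} of a series is its highest power of $\zeta$. The commuting operators $\nabla=\pa-\ad U$ and $\nabla_t=\pa_t-\ad V$ act on $\cL$. In the gauge $\Phi$ they become
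\begin{equation}\label{gauge}
 \pa-\ad(\zeta a+H),\qquad\pa_t-\ad(\zeta^mb+\tilde H),
\end{equation}
with $\tilde H$ of negative degree. The first operator raises the degree by exactly one on $\cL_\fp$, and does not raise it on $\cL_\fl$. By (\ref{zc}) it annihilates the $\fp$-part of $\tilde H$. Hence $\tilde H\in\cL_\fl$.

On $\cL_\fl$ and on $M=\cL_\fp$ we always use the operators (\ref{gauge}), and denote them again by $\nabla,\nabla_t$. Let $\pi_\fl Y$ and $\pi_\fp Y$ be the components of $\Phi^{-1}Y$. The maps $\pi_\fl,\pi_\fp$ commute with $\nabla$ and $\nabla_t$.

The operator $z=\zeta\ad a$ is invertible on $M$, and (\ref{pq}) gives $M=\fq\otimes K((z^{-1}))$. The leading term of $\nabla$ is $-z$, so $M$ is a vector space over $K((\pa^{-1}))$, with $\pa$ acting as $\nabla$. Since $\pi_\fp e_k=e_k+O(z^{-1})$, the map $(P_k)\mapsto\sum P_k\,\pi_\fp e_k$ is a degree-preserving bijection $K((\pa^{-1}))^r\to M$.

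\head{3. Characteristic elements.}
Define
\begin{equation}\label{y}
 y_i=\delta_i(dq)=\sum_kJ_{ki}^\dagger(\nabla)\,e_k\in\cL .
\end{equation}
These polynomials in $\zeta$ are the characteristic elements of Marvan and Sakovich \cite{Mar,Sak}, referred to a basis of $\bO$. If $q$ is generic, the $\pi_\fp y_i$ form a basis of $M$ over $K((\pa^{-1}))$.

Applying $d$ to (\ref{zc}) gives $\nabla_t\,dq=\nabla\,dV$. Here we may replace $dq$ by $\sum y_i\otimes\varepsilon_i$, modulo total $x$-derivatives. Then $\delta_j$ yields
\begin{equation}\label{cosym}
 \nabla_t\,y_j+\sum_i\Gamma_{ij}^\dagger(\nabla)\,y_i=0 .
\end{equation}
The operators $\Gamma_{ij}$ are the same for the two sides of a BT.

\section{The linear system for a generic spectral parameter}

In this section $q$ is generic. Let $\hat K$ and $\kk$ be the fields of Puiseux series in $\zeta^{-1}$ over $K$ and $C$, respectively, and let $E\subset\hat K$ be the field generated by $K$ and $\kk$. The field $\kk$ is algebraically closed and linearly disjoint from $K$ over $C$. Thus every automorphism of $\kk$ over $C$ extends to an automorphism of $E$ over $K$ which commutes with the derivatives.

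For $\kappa\in\kk\setminus C$, let $\g(\kappa)$ be the space $\g\otimes E$ with the operator $\nabla=\pa-\ad U(\kappa)$. Some automorphism of $\kk$ over $C$ takes $\kappa$ to $\zeta$. It is therefore enough to prove statements about a single $\kappa$ for $\kappa=\zeta$.

The series $X=\Phi a=\sum_{j\ge0}X_j\zeta^{-j}$ satisfies $\nabla X=0$, that is, $[a,X_{j+1}]=\pa X_j-[q,X_j]$. For $j\ge1$, $X_j$ has weight $j$ and its linear part lies in $\fp$. Hence
\begin{equation}\label{Xj}
 X_j=(\ad a)^{1-j}\,\pa^{j-1}q+\text{terms with lower derivatives}.
\end{equation}

\begin{lemma}\label{indep}
The components of $X$ are linearly independent over $E$.
\end{lemma}

\begin{proof}
Let $\fh\subset\g\otimes E$ be the smallest subspace with $X\in\fh\otimes_E\hat K$, and let $Y\in\fh^\perp$. Applying $d$ coefficientwise, we get $\langle Y,dX\rangle=-\langle dY,X\rangle$. Only finitely many elements of $K$ are needed to express $Y$ over $\kk$. So the coefficients of this series span a finite-dimensional subspace of $\bO$.

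Write $Y=Y'+Y''$ with $Y'\in\Phi(\fl\otimes\hat K)$ and $Y''\in\Phi(\fp\otimes\hat K)$. Since $dX$ is a commutator with $X$, we have $\langle Y',dX\rangle=0$. Suppose that $Y''\neq0$, with leading term $\zeta^pY_0$, where $Y_0\in\fp\otimes K$. By (\ref{Xj}), the coefficient of $\zeta^{p-j}$ in $\langle Y'',dX\rangle$ is
\[
 \langle Y_0,(\ad a)^{1-j}\pa^{j-1}dq\rangle+\text{lower derivatives of }dq .
\]
By (\ref{pq}), the first term is nonzero for all $j\ge1$ in some residue class modulo $h$. These forms are linearly independent, which is a contradiction.

Hence $[Y,X]=0$, and $\langle Y,[Z,X]\rangle=0$ for all $Z\in\g$ and $Y\in\fh^\perp$. By minimality of $\fh$, we obtain $[\g,\fh]\subset\fh$. Since $\g$ is simple, $\fh=\g\otimes E$.
\end{proof}

\begin{lemma}\label{simple}
Let $\kappa\in\kk\setminus C$.

{\rm(i)} If $W$ is a finite-dimensional $\g$-module, every $E$-subspace of $W\otimes E$ which is stable under $\pa-U(\kappa)$ is stable under $\g$. In particular, $\g(\kappa)$ is a simple $E[\pa]$-module.

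{\rm(ii)} $\g(\kappa)$ has no torsion over $K[\pa]$.
\end{lemma}

\begin{proof}
We take $\kappa=\zeta$.

(i) Extend the subspace to a complete field $K((\zeta^{-1/n}))$ over which it is defined, and pass to the gauge $\Phi$. The result is closed, and stable under $\zeta^{-1}(\pa-\zeta a-H)$. This operator commutes with $a$ and differs from $-a$ by an operator which lowers the degree. For each spectral projector of $a$, some polynomial $T_0$ in it therefore agrees with the projector to leading order. The iterates $T_{j+1}=3T_j^2-2T_j^3$ converge to the projector. So the subspace is stable under $a$, which means stability under $X$ in the original gauge. Its stabilizer is defined over $E$, and equals $\g\otimes E$ by Lemma \ref{indep}.

(ii) Let $P(\nabla)Y=0$ with $0\ne P\in K[\pa]$. On $\fp\otimes\hat K$, in the gauge $\Phi$, the operator $P(\nabla)$ raises the degree by exactly the order of $P$. Thus $\Phi^{-1}Y$ has no $\fp$-part, and $[Y,X]=0$. By Lemma \ref{indep}, $Y$ is central, so $Y=0$.
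\end{proof}

By an {\em isomorphism} $\g(\kappa)\to\g'(\kappa')$ we mean a Lie algebra isomorphism over $E$ which intertwines $\nabla$ and $\nabla'$. An example is $\sigma:\g(\kappa)\to\g(\omega\kappa)$.

\begin{lemma}\label{unique}
Let $q'$ be a solution with $r$ components in $K$, and let $Q:\g(\kappa)\to\g'(\kappa')$ be an isomorphism. Then $q'$ is generic. If the two equations coincide and $q'=q$, then $Q=\sigma^j$ and $\kappa'=\omega^j\kappa$ for some $j$.
\end{lemma}

\begin{proof}
We have $Q_xQ^{-1}=\ad(U'-QU)$. Put $dQ\,Q^{-1}=\ad\beta$. Applying $d$ gives $dq'-Q\,dq=\nabla'\beta$, and hence $y_i'=Qy_i$. The $y_i$ are independent over $K[\pa]$, so the $y'_i$ are independent too. By (\ref{y}), $J'$ is invertible.

In the second situation, $\sum_kJ^\dagger_{ki}(\nabla')(Qe_k-e_k)=0$ for all $i$. Since $J$ is nondegenerate, each $Qe_k-e_k$ is a torsion element. By Lemma \ref{simple}, $Q$ is the identity on $\fq$.

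Put $\rho=\kappa'/\kappa$ and suppose that $QY=\rho^jY$ for all $Y\in(\ad a)^j\fq$. In the equation $\nabla'QY=Q\nabla Y$ the terms with $q$ cancel, because $Qq=q$. What remains is $Q[a,Y]=\rho^{j+1}[a,Y]$. By induction and (\ref{pq}), $\rho^h=1$, and $Q$ agrees on $\fp$ with the corresponding power of $\sigma$. Finally, $\fp$ generates $\g$.
\end{proof}

\section{From a B\"acklund transformation to a Darboux matrix}

Now let $q$ and $q'$ be related by a BT. We write $\lambda'$ for the analogue of $\lambda$ on $\cL'$, and use the same letter $z$ on $M$ and $M'$.

\subsection{The formal intertwiner}

A $K$-linear map has {\em degree} $\le p$ if it raises degrees by at most $p$. An {\em intertwiner} is a $K$-linear map of finite degree which commutes with $\nabla$ and $\nabla_t$. It is not assumed to be linear in the spectral parameter.

Let $S:M\to M'$ be the $K((\pa^{-1}))$-linear bijection defined by
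\begin{equation}\label{S}
 S\,\pi_\fp y_i=\pi'_\fp y'_i\qquad(i=1,\dots,r).
\end{equation}
Both $S$ and $S^{-1}$ have finite degree, since they are given by matrices of pseudo-differential operators. The map $\nabla_t'S-S\nabla_t$ is $K((\pa^{-1}))$-linear, and vanishes on the basis $\pi_\fp y_i$ by (\ref{cosym}). So $S$ and $S^{-1}$ are intertwiners.

The operator $\ad b\,(\ad a)^{-m}$ on $\fp$ is semisimple and nonzero. It preserves $\fq$ and commutes with $\ad\fl$. Its eigenvalues $c$ give a decomposition of $M$ into spaces $M_c=\fq_c\otimes K((z^{-1}))$, on which
\[
 \nabla=\pa-z-H,\qquad\nabla_t=\pa_t-c\,z^m-\tilde H .
\]
Here elements of $\cL_\fl$ act through $\ad$. They are matrices over $K((z^{-1}))$, and so is $\lambda$. We put $\Delta T=zT-Tz$.

\begin{lemma}\label{decay}
Let $T:M_c\to M'_{c'}$ be a nonzero intertwiner of degree $p$. Then $c=c'$. If $c\neq0$, then $m=m'$ and $\deg\Delta^nT\le p-n(m-1)$ for all $n\ge0$.
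\end{lemma}

\begin{proof}
The operators $[\pa,T]$ and $[\pa_t,T]$ have degree $\le p$. So the intertwining relations give
\begin{equation}\label{est}
 \deg\Delta T\le p,\qquad\deg(c'z^{m'}T-c\,Tz^m)\le p .
\end{equation}
If $c=0$, the second inequality forces $c'=0$. Let $c\ne0$. The first inequality implies $\deg(z^mT-Tz^m)\le p+m-1$. Hence $(c'z^{m'}-cz^m)T$ has degree $<p+m$, which requires $c'=c$ and $m'=m$.

The map $\Delta T$ is again an intertwiner. If it is nonzero, of degree $p_1$, the first inequality applied to it gives
\[
 z^mT-Tz^m=\sum_{j=0}^{m-1}z^j(\Delta T)z^{m-1-j}=m\,z^{m-1}\Delta T+(\text{degree}\le p_1+m-2).
\]
By the second inequality, $p_1+m-1\le p$. Now iterate.
\end{proof}

It follows that $m=m'$ and $S(M_c)=M'_c$ for every $c$. We fix some eigenvalue $c\ne0$.

\subsection{Rigidity of the spectral parameter}

\begin{lemma}\label{dense}
The closure of the $K[\pa]$-module $\mathcal Y\subset\cL_\fl$ generated by the $\pi_\fl y_i$ contains all elements of $\cL_\fl$ of sufficiently negative degree.
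\end{lemma}

\begin{proof}
Let $\mathcal Y_0$ be the module generated by the $\pi_\fl e_k$. Its elements have negative degree. Since $J$ is nondegenerate, (\ref{y}) shows that $\mathcal Y$ has finite codimension in $\mathcal Y_0$ over $K$. The constant term of the Killing form identifies the space of polynomials without constant term in $\cL_\fl$ with the continuous dual of the space of elements of negative degree. We show that no nonzero such polynomial $Y$ annihilates $\mathcal Y_0$. The annihilator of $\mathcal Y$ is then finite-dimensional, hence of bounded degree, and the lemma follows.

If $Y$ annihilates $\mathcal Y_0$, so does each $\nabla^nY$. Put $Z_n=\Phi\nabla^nY$. The constant term $Z_{n,0}\in\g_0\otimes K$ is orthogonal to $\fq$, so it commutes with $a$. Therefore
\[
 (Z_{n+1})_{>0}=(\nabla Z_n)_{>0}=\nabla\big((Z_n)_{>0}\big)-\zeta[a,Z_{n,0}]=\nabla\big((Z_n)_{>0}\big).
\]
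All $Z_n$ have degree $\le\deg Y$. So the polynomial $(Z_0)_{>0}$ generates a $K[\pa]$-module of finite dimension over $K$. It vanishes by Lemma \ref{simple}(ii). Since $Z_0$ and $Y$ have the same leading term, $Y=0$.
\end{proof}

\begin{lemma}\label{rigid}
Every intertwiner $\Theta:M_c\to M_c$ commutes with $\lambda$.
\end{lemma}

\begin{proof}
We first write $\Theta$ as a differential operator in $z$. Let $\Theta_n(z)$ be the matrix over $K((z^{-1}))$ which agrees on $\fq_c$ with $(-\Delta)^n\Theta/n!$. Since $m\ge2$, Lemma \ref{decay} gives $\deg\Theta_n\to-\infty$. The difference $T=\Theta-\sum_n\Theta_n\pa_z^n$ has the property that all $\Delta^nT$ vanish on $\fq_c$, and their degrees are bounded above. The identities
\[
 Tz=zT-\Delta T,\qquad Tz^{-1}=\sum_{n\ge0}z^{-n-1}\Delta^nT
\]
show inductively that all $\Delta^nT$ vanish on $z^j\fq_c$ for every $j\in\mathbb Z$. Hence $T=0$.

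Thus $\Theta$ lies in the algebra $\mathcal W$ of series $\sum_{j\le j_0}z^jw_j(\pa_z)$, where the $w_j$ are matrix polynomials over $K$. This is a $K[\pa]$-module under $\nabla=\pa-[z+H,\,\cdot\,]$, and $\nabla\Theta=0$. The series with $j_0\le s$ form a submodule, and modulo it every series is a finite sum. So $d$ and the $\delta_i$ can be applied in each of these quotients, compatibly in $s$. The same is true for $\cL_\fl$ with its filtration by degree.

From $\nabla\Theta=0$ we obtain $\nabla\,d\Theta=[dH,\Theta]$. The map $Y\mapsto[Y,\Theta]$ is a continuous module homomorphism $\cL_\fl\to\mathcal W$. Applying $\delta_i$ therefore gives
\begin{equation}
 [\delta_i(dH),\Theta]=0 .
\end{equation}
By (\ref{frame}), $dH$ differs from $\pi_\fl\,dq$ by a total $x$-derivative. Hence $\delta_i(dH)=\pi_\fl y_i$, and $\Theta$ commutes with the closure of $\mathcal Y$. By Lemma \ref{dense}, this closure contains $\zeta\lambda^{-j}a$ for all large $j$. So $\Theta$ commutes with the invertible operators $z\lambda^{-j}$ and $z\lambda^{-j-1}$, and thus with $\lambda$.
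\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent{\em 1. An isomorphism of modules.}
By Lemma \ref{rigid}, $\Theta=S^{-1}\lambda'S$ is an endomorphism of the finite-dimensional $K((\lambda^{-1}))$-space $M_c$. It commutes with $\nabla$ and $\nabla_t$, so the traces of its powers lie in $C((\lambda^{-1}))$. Let $\mu\in\kk$ be an eigenvalue. We have $\deg\Theta^n\le nh'+{\rm const}$ for all $n\in\mathbb Z$, and therefore
\begin{equation}\label{degmu}
 \deg\mu=h' .
\end{equation}
Choose $\kappa\in\kk$ with $\kappa^{h'}=\mu$. Let $\cN\ne0$ be the cokernel of $\Theta-\mu$ on $M_c\otimes_{K((\lambda^{-1}))}\hat K$. For $v\in M$, let $[v]\in\cN$ be the class of its $M_c$-component. For polynomials $Y\in\cL$ and $Y'\in\cL'$ put
\[
 f(Y)=[\pi_\fp Y],\qquad f'(Y')=[S^{-1}\pi'_\fp Y'].
\]
These maps commute with $\nabla$, and satisfy $f(\lambda Y)=\lambda f(Y)$ and $f'(\lambda'Y')=\mu f'(Y')$. The polynomials in $\cL$ form a free $K[\lambda]$-module, and a basis of it is also an $E$-basis of $\g(\zeta)$. The same holds for $\cL'$ and $\g'(\kappa)$. So we obtain $E[\pa]$-linear maps $f:\g(\zeta)\to\cN$ and $f':\g'(\kappa)\to\cN$.

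The image of $f$ spans $\cN$ over $\hat K$. By Lemma \ref{simple}(i), $f$ is injective. Now (\ref{S}) gives $f'(y_1')=f(y_1)\ne0$. Thus $f'$ is injective as well. The two images are simple modules with nonzero intersection, so they coincide. Hence $\phi=f'^{-1}f:\g(\zeta)\to\g'(\kappa)$ is a bijective $E[\pa]$-linear map.

\head{2. An isomorphism of Lie algebras.}
The bracket of $\g'$, pulled back by $\phi$, is a covariantly constant tensor on $\g(\zeta)$. By Lemma \ref{simple}(i) it spans a $\g$-stable line, so it is $\g$-invariant. This means that $\phi\,(\ad Y)\,\phi^{-1}$ is a derivation of $\g'\otimes E$ for every $Y$. Write it as $\ad(QY)$. Then $Q$ is an injective Lie algebra homomorphism between spaces of equal dimension. It intertwines $\nabla$ and $\nabla'$, since $\ad(\nabla Y)=[\nabla,\ad Y]$.

The map $Q^{-1}\nabla'_tQ-\nabla_t$ is an $E$-linear derivation which commutes with $\nabla$. It therefore equals $\ad Y$ with $\nabla Y=0$, and $Y=0$ by Lemma \ref{simple}(ii). This proves (\ref{darboux}) over $E$.

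\head{3. Rationality.}
Let $\tau$ be an automorphism of $\kk$ over $C$. Applying it to the entries of $Q$ gives an isomorphism $\tau Q:\g(\tau\zeta)\to\g'(\tau\kappa)$. If $\tau\zeta=\omega^i\zeta$, then $(\tau Q)\,\sigma^iQ^{-1}$ is an isomorphism $\g'(\kappa)\to\g'(\tau\kappa)$. By Lemma \ref{unique},
\begin{equation}\label{gal}
 \tau\kappa=\omega'^{\,j}\kappa,\qquad\tau Q=\sigma'^{\,j}Q\,\sigma^{-i}
\end{equation}
for some $j$. So every $\tau$ which fixes $\lambda$ also fixes $\mu$, and $\mu\in C(\lambda)$. By symmetry $\lambda\in C(\mu)$. Hence $\mu$ is a M\"obius function of $\lambda$. By (\ref{degmu}) it is affine, and $h=h'$. We write $\mu=\gamma^h\lambda+\nu$, where $\gamma\zeta$ is the leading term of $\kappa$.

By (\ref{gal}), $Q$ is fixed by all $\tau$ which fix $\zeta$ and $\kappa$. By Galois descent, its entries lie in $K(\zeta,\kappa)$. This proves (i). Uniqueness follows from Lemma \ref{unique}, and the symmetry property is (\ref{gal}). If $Q$ had a pole at a point with $\zeta=\zeta_0\in K\setminus C$, then $Q_x$ or $Q_t$ would have a pole of higher order there, contrary to (\ref{darboux}). This proves (ii).

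\head{4. Behaviour at infinity.}
The isomorphism $\tilde Q=\Phi'(\kappa)^{-1}Q\,\Phi(\zeta)$ intertwines the operators (\ref{gauge}) of the two equations. Consider a nonzero block of $\tilde Q$ between joint eigenspaces of $(\ad a,\ad b)$ and $(\ad a',\ad b')$, with eigenvalues $(\alpha,\beta)$ and $(\alpha',\beta')$. Comparing degrees, we find that
\[
 \deg(\kappa\alpha'-\zeta\alpha)\le0,\qquad\deg(\kappa^m\beta'-\zeta^m\beta)\le0 .
\]
Hence $\alpha=\gamma\alpha'$ and $\beta=\gamma^m\beta'$. It follows that $\gamma\in\mathbb C$, $\tilde Qa=\gamma a'$ and $\tilde Qb=\gamma^mb'$. Taking $\beta\neq0$, we also get $\deg(\kappa^m-\gamma^m\zeta^m)\le0$. If $\nu\ne0$, this degree is $m-h$. So $\nu=0$ for $m>h$.

The variety of isomorphisms $\g\to\g'$ and its components are defined over $\mathbb C$. In the component containing $Q$, the equations $\theta a=\gamma a'$, $\theta b=\gamma^mb'$ have the solution $\tilde Q$ over $\hat K$. By the Nullstellensatz they have a solution $\theta$ over $\mathbb C$ in that component. The same component contains $Q(\omega\zeta,\omega\kappa)=\sigma'Q\sigma^{-1}$. This proves (iii). \hfill$\Box$

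\section{B\"acklund transformations of various integrable models}

\subsection{Drinfeld--Sokolov, NLS and KdV type equations}

\noindent{\em 1. Drinfeld--Sokolov equations.}
Let $\sigma$ be the Coxeter automorphism belonging to an affine Lie algebra, twisted or not, and let $a$ be the sum of the positive Chevalley generators. Then our equations are the modified KdV equations of \cite{DS}. The corresponding KdV type equations are related to them by Miura maps, which are coverings. A BT between equations of either kind therefore lifts to a BT between the modified equations. The affine type is determined by $\g$ and the order of $\sigma$ modulo inner automorphisms. By Theorem \ref{main}(iii), {\em two Drinfeld--Sokolov flows with $m,m'\ge2$ and of different affine types are not related by any BT}. This separates, for example, $B_l^{(1)}$ from $C_l^{(1)}$ for $l\ge3$, although these have the same number of fields, the same Coxeter number and the same exponents.

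\head{2. Matrix NLS equations.}
Consider an auto-BT in case (A). Here $h=1<m$, so $\nu=0$. The map $q\mapsto\theta q$ is a point symmetry. After removing it, we have $\kappa=\zeta$, and $Q$ is conjugation by an $N\times N$ matrix $P(\zeta)$. We scale $P$ so that its entries are coprime polynomials and $\det P$ is monic. Then (\ref{darboux}) gives $P_x=U'P-PU+\chi P$ with a scalar $\chi$. By coprimality $\chi$ is a polynomial, whereas $N\chi=(\ln\det P)_x$ has negative degree. So $\chi=0$. The same argument applies to $t$, and
\begin{equation}\label{PA}
 P_x=U'P-PU,\qquad P_t=V'P-PV,\qquad\det P\in C[\zeta].
\end{equation}

For $m=2$ and $b=a$ we have $V=\zeta U+X_2$. If $a$ has two eigenvalues, this gives the vector and matrix NLS systems \cite{FK}. As in \cite{DMH}, they have a bicomplex
\[
 \mathcal D\psi=\psi_x\,dt+a\psi\,dx,\qquad{\rm D}\psi=(\psi_t-X_2\psi)\,dt+(\psi_x-q\psi)\,dx .
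\]
The differential equations in (\ref{PA}) say that $(\mathcal D-\zeta^{-1}{\rm D}')P=P(\mathcal D-\zeta^{-1}{\rm D})$. So, up to a point symmetry, every auto-BT of these systems is a Darboux--B\"acklund transformation of the bicomplex in the sense of \cite{DMH}.

\head{3. Matrix KdV and Gelfand--Dickey equations.}
We recall the Miura map for case (B) (cf.\ \cite{KW,DS}). Let $\g=\mathfrak{sl}_{nN}$, written in $N\times N$ blocks. Let $a$ be the cyclic shift $(a\Psi)_i=\Psi_{i+1}$, let $\sigma$ be conjugation by ${\rm diag}(\omega^{-i})$ with $h=n$, and let $b=a^m$. Then $q={\rm diag}(v_1,\dots,v_n)$ with $\sum v_i=0$.

If $\Psi_x=U\Psi$, then $\psi=\Psi_1$ satisfies $L\psi=\lambda\psi$ with $L=(\pa-v_n)\cdots(\pa-v_1)$. Moreover, $\zeta^j\Psi_{j+1}$ is obtained from $\psi$ by a monic operator of order $j$, which is a differential operator for $j\geq0$. Under this correspondence the covariantly constant series $\zeta X$, whose $n$th power is $\lambda$, becomes $L^{1/n}$. So the linear system is equivalent to
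\begin{equation}\label{scalar}
 L\psi=\lambda\psi,\qquad\psi_t=A\psi,\qquad A=(L^{m/n})_+ .
\end{equation}
The gauge transformation from $\Psi$ to $(\psi,\dots,\pa^{n-1}\psi)$ is ${\rm diag}(1,\zeta,\dots,\zeta^{n-1})$, followed by a unitriangular matrix independent of $\zeta$. For $(n,m)=(2,3)$ we obtain the noncommutative KdV equation of \cite{DMH} for matrices, up to a rescaling of $t$. For $(n,m)=(3,2)$ we obtain the matrix Boussinesq equation.

Constant conjugations are point symmetries. So are $L\mapsto L+\nu$ if $m<n$, and $L\mapsto(-1)^nL^\dagger$ if $m$ is odd, where $\dagger$ includes transposition. The last one replaces (\ref{scalar}) by its dual system. These two symmetries are the reason for admitting $\nu$ and outer automorphisms in Theorem \ref{main}.

Given an auto-BT, we adjoin factorizations of $L$ and $L'$ and apply Theorem \ref{main}. In the gauge of (\ref{scalar}), $Q$ is invariant under all the symmetries in part (ii). Hence it is rational in $\lambda$. If $Q$ is inner, part (iii) gives $\gamma^n=1$. If $Q$ is outer, the pair $(-a^T,-(a^T)^m)$ is conjugate to $(\gamma a,\gamma^ma^m)$. Then $(-\gamma)^n=1$ and $m$ is odd. So, after applying point symmetries, $Q$ is inner and relates the two systems at the same $\lambda$.

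As in the previous example, $Q$ is now represented by a gauge transformation which is polynomial in $\lambda$, with determinant in $C[\lambda]$. Replacing $\lambda^j\psi$ by $L^j\psi$ in its first block row, we obtain an $N\times N$ differential operator $P$ with
\begin{equation}\label{PB}
 L'P=PL,\qquad P_t=A'P-PA .
\end{equation}
The adjugate matrix gives in the same way an operator $\bar P$ such that $\bar PP$ is a monic polynomial in $L$. So $P$ is invertible as a pseudo-differential operator.

\subsection{Factorization into elementary transformations}

We now prove Theorem \ref{fact}. Elementary transformations with a singular leading coefficient are well known, as is the idea of splitting them off one at a time \cite{Kon,MS,Cie}. What has to be shown is that this process never gets stuck, and that it stays among the generic solutions of the given equation.

Put $s=\zeta$ in case (A) and $s=\pa$ in case (B). In both cases $P$ is a matrix over $K[s]$ which is invertible over $K((s^{-1}))$. In case (A) we regard $\Phi$ as the matrix $e^\varphi$. Multiplying $P$ by a power of $\zeta$, respectively $L$, does not affect (\ref{PA}) or (\ref{PB}). So we may assume that
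\begin{equation}\label{G}
 P^{-1}=G+O(s^{-1}).
\end{equation}
We use induction on the dimension over $K$ of $\mathcal C=K[s]^N/K[s]^NP$, where $K[s]^N$ denotes row vectors.

\head{1. The matrix $G$ is constant.}
In case (A), $\Phi^{-1}P^{-1}\Phi'$ intertwines the two linear systems in the formal gauge. By comparison of degrees, its blocks between different eigenspaces of $a$ vanish. So it commutes with $a$ and with $b$, and its derivatives are $O(\zeta^{-1})$. Thus $G$ is constant and commutes with $a$.

In case (B), the coefficient of $\pa^{n-1}$ in $LP^{-1}=P^{-1}L'$ gives $G_x=0$. The operator $Z=L^{1/n}P^{-1}-P^{-1}L'^{1/n}$ satisfies $\sum_{j=0}^{n-1}L^{j/n}ZL'^{(n-1-j)/n}=0$. Its leading coefficient must vanish, so $Z=0$. Therefore
\[
 (P^{-1})_t=P^{-1}(L'^{m/n})_--(L^{m/n})_-P^{-1}
\]
has negative order, and $G_t=0$.

If $G$ is invertible, $P$ is a polynomial of degree zero. So $P=G^{-1}$ is a constant conjugation, and we are done. Suppose that $G$ is singular. Then $\mathcal C\neq0$, since otherwise $P^{-1}$ would be a polynomial and hence equal to $G$. Choose a constant row $w$ and a constant column $e$ with $wG=0$ and $we=1$. In case (A) we take them to be eigenvectors of $a$. Put $\Pi=ew$.

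\head{2. A wave function with $w\psi\ne0$.}
By (\ref{PA}) or (\ref{PB}), the linear system induces a flat connection on $\mathcal C$. Right multiplication by $\zeta$, respectively $L$, commutes with it, and so has a constant eigenvalue $\lambda_0$. Hence the linear system at $\lambda_0$ is compatible with $P\psi=0$ and has nonzero solutions subject to this condition. In case (A), polynomials act on $\psi$ through their value at $\zeta=\lambda_0$. We adjoin the general such solution $\psi$.

Since the given solution is generic, the differentials of its components form a basis of $K((\pa^{-1}))\otimes_{K[\pa]}\bO$. In this space,
\[
 d\psi=(\pa-U(\lambda_0))^{-1}(dq\,\psi),\qquad\text{respectively}\qquad d\psi=-(L-\lambda_0)^{-1}\sum_jdu_j\,\pa^j\psi .
\]
Suppose that a constant row $w_0$ annihilates $\psi$. Then $w_0\,d\psi=0$. In case (B), the leading term gives $w_0\,du_0\,\psi=0$, so $w_0=0$. In case (A) it gives $w_0\fq\,\psi=0$. The constant rows annihilating $\psi$ thus form a proper subspace which is stable under $\fq$. Since $\fq$ generates $\mathfrak{sl}_N$, this subspace is zero. In both cases $w\psi\ne0$.

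\head{3. The elementary factor.}
We adjoin a potential which improves the formal gauge by one order. In case (A), let $F_0\in\fl$ satisfy $F_{0x}=H_1$ and $F_{0t}=\tilde H_1$, where $\tilde H_1$ is the coefficient of $\zeta^{-1}$ in $\tilde H$. These equations are compatible by (\ref{zc}). Put $W=\Phi\,(1+F_0\zeta^{-1})$. In the gauge $W$, the pair $U,V$ becomes $\zeta a+O(\zeta^{-2})$, $\zeta^mb+O(\zeta^{-2})$, and all terms commute with $a$.

In case (B), let $nF_x=-u_{n-2}$ and $F_t=-{\rm res}\,L^{m/n}$. These equations are compatible by the equation for $u_{n-2}$. Put $W=1+F\pa^{-1}$. In the gauge $W$, the pair $L,A$ becomes $L_0=\pa^n+O(\pa^{n-3})$, $L_0^{m/n}+O(\pa^{-2})$.

In both cases we write $W=1+Fs^{-1}+\cdots$ and define
\begin{equation}\label{elem}
 P_1=\Pi s+R,\qquad R\,(1-\Pi)=(1-\Pi F)(1-\Pi),\qquad P_1\psi=0 .
\end{equation}
The last condition determines $R\Pi$, because $w\psi\ne0$. For $N=1$ in case (B), this is the classical operator $\pa-\psi_x/\psi$.

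In a basis adapted to $\Pi$,
\[
 P_1=\begin{pmatrix}s+R_{11}&R_{12}\\R_{21}&1\end{pmatrix}.
\]
So the rows of $P_1$ generate a submodule of codimension one. It must consist of all rows which annihilate $\psi$. Hence every matrix over $K[s]$ which annihilates $\psi$ is right divisible by $P_1$. This applies to $P_{1x}+P_1U$ and $P_{1t}+P_1V$, respectively to $P_1L$ and $P_{1t}+P_1A$. Therefore the transforms $U_1,V_1$, respectively $L_1,A_1$, of the linear system under $P_1$ are polynomial in $s$.

Put $\Lambda=\Pi s+1-\Pi$. By (\ref{elem}),
\[
 W_1=P_1W\Lambda^{-1}=1+O(s^{-1}).
\]
Conjugation by $\Lambda$ fixes $a$ and $b$, respectively $\pa$, and raises orders by at most one. In case (B) it follows that $L_1=\pa^n+O(\pa^{n-2})$ and $A_1=(L_1^{m/n})_+$. In case (A) it follows that
\[
 U_1=(\zeta\,W_1aW_1^{-1})_{\ge0}=\zeta a+q_1,\qquad V_1=(\zeta^m\,W_1bW_1^{-1})_{\ge0},
\]
with $q_1\in\fq\otimes K$. As in step 1, $W_1$ differs from the formal gauge of $q_1$ by a right factor which commutes with $a$, and hence with $b$. So $V_1$ is the matrix $V$ belonging to $q_1$.

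In both cases we have obtained a solution of the original equation. It is generic by Lemma \ref{unique}. In case (B) the lemma is applied after adjoining factorizations of $L$ and $L_1$. Here $P_1$ is invertible on the linear system for $\lambda\ne\lambda_0$, since it is a right factor of $L-\lambda_0$.

\head{4. The induction step.}
Since $P\psi=0$, the matrix $PP_1^{-1}$ is polynomial in $s$. It satisfies (\ref{PA}) or (\ref{PB}) with the new solution in place of the old one, and the dimension of its cokernel is $\dim\mathcal C-1$. Its inverse $P_1P^{-1}$ again has the form (\ref{G}), because $\Pi G=0$. This completes the proof of Theorem \ref{fact}. \hfill$\Box$

\section{Conclusions}

For the equations considered here, nothing is lost by looking for BTs in the form of Darboux matrices, provided that outer automorphisms and the change of parameter (\ref{curve}) are admitted. For the matrix models of Theorem \ref{fact}, first order transformations and point symmetries generate all auto-BTs. The generators have a singular leading coefficient when $N>1$. In case (A) they are therefore excluded by the normalization to a unit coefficient which is used in section 4 of \cite{DMH}.

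A.~V.~Sokolov \cite{Sok} has found intertwining operators between matrix Schr\"odinger operators which cannot be factored within the class of operators with nondegenerate leading coefficient. This does not conflict with Theorem \ref{fact}, which concerns generic solutions and admits singular leading coefficients.

Real analytic BTs of real forms can be complexified, so both theorems apply to them. The elementary factors need not be real, in line with the secondary KdV transformation discussed in \cite{DMH}. We have not treated transformations which change $x$ and $t$, nor lattice or Moyal-deformed equations. First order and negative flows are not covered either, since the proof of Lemma \ref{rigid} needs $m\ge2$.

\end{document}
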